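\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\emm}{\mathrm{e}}
\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Mono}{\operatorname{Mono}}

\title[Counting hypergraph colourings]{Inapproximability of counting hypergraph colourings:\\ odd uniformity and the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galanis, Guo and Wang proved that, for even $q,K\ge4$ and $\Delta\ge5q^{K/2}$, it is \NP-hard to approximate the number of $q$-colourings of an $n$-vertex $K$-uniform hypergraph of maximum degree $\Delta$ within a factor $2^{cn}$, for an unspecified $c(q,K)>0$. We strengthen this in two directions, for all $q\ge2$ and $K\ge4$ with $q^K$ large.

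First, for odd $K$ we prove hardness when $\Delta\ge(\alpha+\eps)q^{(K+1)/2}$, where $\alpha=2.6123\ldots$ is an explicit constant. This is strictly below the constant $\emm$ suggested by the hard-core model. The gain comes from combining two kinds of hyperedges, neither of which beats $\emm$ alone. Second, we determine the inapproximability factor. It is $\exp(\Theta(n\Delta q^{1-K}/K))$ from the hardness bound, which for even $K$ is $(\emm+\eps)q^{K/2}$, up to the local lemma bound. We also show that on locally tree-like hypergraphs of odd uniformity, $\alpha$ is the exact threshold for computing the logarithm of the probability of a proper colouring to leading order.
\end{abstract}

\maketitle

\section{Introduction}

The Lov\'asz local lemma \cite{EL75} guarantees that a constraint satisfaction problem has solutions when its constraints are rarely violated and do not interact too much. Its first application was to hypergraph colourings. A $q$-colouring of the vertices of a hypergraph $H$ is \emph{proper} if no hyperedge is monochromatic. If $H$ is $K$-uniform with maximum degree $\Delta\le q^{K-1}/(\emm K)$, then the number $Z(H)$ of proper colourings is positive.

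Algorithms that approximate $Z(H)$ need smaller degrees. Following Moitra \cite{Moi19}, Guo, Liao, Lu and Zhang \cite{GLLZ19} gave one under a local lemma type condition, and this condition has been weakened many times, see \cite{WY24}. Liu, Wang, Yin, Zhang and Zhou \cite{LWYZZ26} recently proved a counting local lemma which, for colourings, applies when $\Delta\le q^{(K-1)/2}/(2\sqrt{\emm}K)$. Related samplers appear in \cite{Ach26,JMP26}.

On the hardness side, Bez\'akov\'a, Galanis, Goldberg, Guo and \v{S}tefankovi\v{c} \cite{BGGGS19} treated hypergraph independent sets by replacing each vertex of a graph with a block of $K/2$ vertices. Galanis, Guo and Wang \cite[Theorem 1.1]{GGW21} applied this construction to colourings. For even $q\ge4$, even $K\ge4$ and $\Delta\ge5q^{K/2}$, they showed that approximating $Z(H)$ within a factor $2^{cn}$ is \NP-hard for some $c(q,K)>0$. They left odd $q$ and odd $K$ open. For graph colourings, the corresponding restriction on the parity of $q$ in \cite{GSV15} has just been removed \cite{GGHSV26}.

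We study odd $K$, and the true size of the inapproximability factor. The hard-core model has its computational transition at activity about $\emm/\Delta$ \cite{Wei06,Sly10,SS14}, which makes $\emm q^{\lceil K/2\rceil}$ the natural guess for the degree threshold. For odd $K$ this guess is wrong. Define
\begin{equation}\label{eq:alpha}
 \alpha:=\min_{0\le r<1}\emm^{1+r}\bigl(1-r-r^2-r\ln(1-r)\bigr)=2.6123\ldots,
\end{equation}
and let $\alpha_K:=\alpha$ for odd $K$ and $\alpha_K:=\emm$ for even $K$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $c,C>0$ such that the following holds. Let $q\ge2$ and $K\ge4$ satisfy $q^K\ge C$, and let $\Delta\ge(\alpha_K+\eps)q^{\lceil K/2\rceil}$. Then it is \NP-hard to approximate $Z(H)$, for $n$-vertex $K$-uniform hypergraphs $H$ of maximum degree at most $\Delta$, within a factor
\[
 \exp\Bigl(\frac{cn}{K}\min\Bigl\{\frac{\Delta}{q^{K-1}},\frac1K\Bigr\}\Bigr).
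\]
\end{theorem}

We comment on three aspects of the statement.
\begin{itemize}
\item The exponent is optimal up to the constant $c$, which depends only on $\eps$. Indeed, for $\Delta\le q^{K-1}/(\emm K)$ the trivial estimate $q^n$ is within a factor $\exp(6n\Delta q^{1-K}/K)$ of $Z(H)$, see Proposition~\ref{prop:LLL}.
\item There is no parity condition, and only finitely many pairs $(q,K)$ are excluded for each $\eps$. For instance, the theorem covers $q=2$ with $K$ large, and $K=5$ with $q$ large.
\item For even $K$, the constant $\emm$ is the one expected from the hard-core model, and our contribution is the factor.
\end{itemize}

The constant $\alpha$ is also a true threshold. Call two vertices \emph{twins} if they lie in the same hyperedges. The \emph{reduced girth} of $H$ is the least $\ell\ge2$ for which there are distinct hyperedges $e_1,\dots,e_\ell$ and pairwise non-twin vertices $v_i\in e_i\cap e_{i+1}$, with indices modulo $\ell$. (It is infinite if there is no such $\ell$.) The block constructions in \cite{BGGGS19,GGW21,QW22} turn graphs of large girth into hypergraphs of large reduced girth. Below, $m$ is the number of hyperedges, so $mq^{1-K}$ is the expected number of monochromatic hyperedges in a random colouring.

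\begin{theorem}\label{thm:sharp}
Let $\eps>0$, and consider $q\ge2$ and odd $K\ge5$.
\begin{itemize}
\item[(a)] There are $c,C>0$ such that, if $q^K\ge C$, then for every $g$ it is \NP-hard to approximate $Z(H)$ within a factor $\exp(cmq^{1-K})$ on $K$-uniform hypergraphs of reduced girth at least $g$ and maximum degree at most $(\alpha+\eps)q^{(K+1)/2}$.
\item[(b)] For every $c>0$ there are $g,C$ such that, if $q^K\ge C$, then a deterministic polynomial-time algorithm approximates $Z(H)$ within a factor $\exp(cmq^{1-K})$ on $K$-uniform hypergraphs of reduced girth at least $g$ and maximum degree at most $(\alpha-\eps)q^{(K+1)/2}$.
\end{itemize}
\end{theorem}

To prove these results, we first observe that a block is rarely monochromatic, so that the $q$ colours behave like independent copies of a two-spin system. This avoids the $(q+1)$-spin optimisation in \cite{GGW21}, which is where the parity of $q$ was needed.

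For $K=2k+1$ there are two ways to form a hyperedge from two large blocks. One can join two $k$-blocks and add a private vertex, as proposed in \cite[Remark 3.2]{GGW21}. This makes the $k$-blocks repel. One can also join a $k$-block to a $(k+1)$-block. Once the larger blocks are summed out, this makes the $k$-blocks attract, as in the Widom--Rowlinson model \cite{WR70}. Suppose that the two kinds of hyperedges reduce the probability that a $k$-block is monochromatic by factors $\emm^{-z_1}$ and $\emm^{-z_2}$, and that the reduction for a $(k+1)$-block is $\emm^{-Y}$. We will see that
\[
 \text{the degree is }\bigl(z_1\emm^{z_1+z_2}+z_2\emm^{Y}\bigr)q^{k+1},
 \quad\text{and symmetry breaks if } z_1+Yz_2>1.
\]
If $z_1=0$ or $z_2=0$, the coefficient must exceed $\emm$. A mixture brings it down to $\alpha$. We then reduce from \textsc{Max-Cut} using gadgets with two phases, in the tradition of \cite{Sly10,SS14}. Our gadgets interact only through densities, as in reductions for dense models such as \cite{GSV26}, and this keeps the constants independent of $q$ and $K$. Finally, identifying distant vertices makes the hypergraph nearly regular and gives the optimal exponent.

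For Theorem~\ref{thm:sharp}(b) we integrate the output of belief propagation along an interpolation. Jenssen, Perkins, Potukuchi and Simkin \cite{JPPS26} compute non-existence probabilities by belief propagation in a related regime. The new ingredient here is an $\ell^2$ stability estimate that holds up to exactly $\alpha$.

We do not prove that $\alpha$ is the threshold on all hypergraphs of odd uniformity: Theorem~\ref{thm:sharp}(b) needs large reduced girth, and it is not an FPRAS. Whether there is an FPRAS for all $K$-uniform hypergraphs with $\Delta\le(\alpha-\eps)q^{(K+1)/2}$ is the main question that remains.

\section{From colourings to a two-spin system}

Throughout, hypergraphs are $K$-uniform with $K\ge4$, and $k:=\lfloor K/2\rfloor$. We may assume that $\eps\le1/4$. Write $P(H):=Z(H)/q^n$. The notation $o(\cdot)$ refers to the limit $q^K\to\infty$ and is uniform over instances. Since $K\le\log_2(q^K)$, we have $Kq^{-\delta K}=o(1)$ for every fixed $\delta>0$.

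The next statement is the local lemma together with its distributional form \cite[Theorem 2.1]{HSS11}. Both are applied with weight $x=\emm q^{1-K}\le1/(K\Delta)$ on every hyperedge, so that $(1-x)^{K\Delta-1}\ge1/\emm$ and $(1-x)^{-2K\Delta}\le16$.

\begin{proposition}[\cite{EL75,HSS11}]\label{prop:LLL}
Let $H$ have maximum degree at most $\Delta\le q^{K-1}/(\emm K)$. Then $P(H)\ge(1-\emm q^{1-K})^m\ge\exp(-6mq^{1-K})$. Moreover, conditioning a uniform colouring on being proper multiplies the probability of any event that depends on at most $2K$ vertices by at most $16$.
\end{proposition}

It follows that gluing vertices together has little effect on $P(H)$.

\begin{lemma}\label{lem:glue}
Let $H$ have maximum degree at most $q^{K-1}/(16K)$. Let $A,A'$ be disjoint sets, each consisting of $s$ mutual twins, $1\le s<K$, with degrees $d$ and $d'$ respectively. Suppose that every hyperedge containing $A$ is disjoint from every hyperedge containing $A'$. If $H'$ is obtained by identifying $A$ with $A'$ along a bijection, then
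\[
 |\ln P(H')-\ln P(H)|\le32\,dd'q^{1+s-2K}.
\]
\end{lemma}

\begin{proof}
Obtain $H_0$ by deleting $A$, $A'$ and their hyperedges, and take a uniform proper colouring of $H_0$. Let $L$ be the set of colours in which $e\setminus A$ is monochromatic for some hyperedge $e\supseteq A$, and define $L'$ likewise. Then
\[
 \frac{P(H)}{P(H_0)}=\Ex\bigl[(1-q^{-s}|L|)(1-q^{-s}|L'|)\bigr],\qquad
 \frac{P(H')}{P(H_0)}=\Ex\bigl[1-q^{-s}|L\cup L'|\bigr].
\]
By Proposition~\ref{prop:LLL}, both ratios are at least $1-16(d+d')q^{1-K}\ge1/2$. Their difference is $q^{-s}\Ex|L\cap L'|-q^{-2s}\Ex[|L||L'|]$. By the same proposition and the disjointness assumption, these two terms are at most $16dd'q^{1+s-2K}$ and $16dd'q^{2-2K}$. The lemma follows, since $\ln$ is $2$-Lipschitz on $[1/2,1]$.
\end{proof}

Let $G=(V,E)$ be a graph with $m$ edges. We allow loops, possibly repeated, and regard them as one-element edges. Give each $v\in V$ a size $s_v$, so that $\sum_{v\in e}s_v\le K$ for all $e\in E$. The \emph{blow-up} $H_G$ has a block of $s_v$ vertices for each $v$. For each $e$ it has a hyperedge consisting of the blocks of $e$, padded to size $K$ with new vertices of degree one. Put
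\[
 p_v:=q^{-s_v},\qquad \zeta_e:=q^{-K}\prod_{v\in e}p_v^{-1}\le1,\qquad
 W(S):=\prod_{e\subseteq S}(1-\zeta_e),\qquad Q(G):=\Ex[W(S)],
\]
where $S\subseteq V$ contains each $v$ independently with probability $p_v$. Let $\mu_G$ be the law of $S$ reweighted by $W$. Since $W$ is decreasing,
\begin{equation}\label{eq:dom}
 \mu_G(A\subseteq S)\le\prod_{v\in A}p_v\qquad\text{for all }A\subseteq V.
\end{equation}
The definitions of $Q$ and $\mu_G$, and the bound \eqref{eq:dom}, apply equally to arbitrary $p_v\in[0,1)$ and $\zeta_e\in[0,1]$.

\begin{lemma}\label{lem:onecolour}
If $qp_v\le\theta\le1/4$ for all $v$, then $0\le q\ln Q(G)-\ln P(H_G)\le8\theta mq^{1-K}$.
\end{lemma}

\begin{proof}
In a uniform colouring, let $S_i$ be the set of blocks coloured entirely with colour $i$. Averaging over the padding gives $P(H_G)=\Ex\prod_{i=1}^qW(S_i)$.

One vertex $v$ at a time, we replace the mutually exclusive events $v\in S_i$ by independent ones. Given the states of the other vertices, $\prod_iW(S_i)$ is proportional to $\prod_i(1-w_i\mathbf 1_{v\in S_i})$ for some $w_i\in[0,1]$. For exclusive events this has mean $1-p_v\sum_iw_i$, and
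\[
 \prod_i\Bigl(1-\frac{p_vw_i}{1-\theta}\Bigr)\le1-p_v\sum_iw_i\le\prod_i(1-p_vw_i).
\]
Here we used $\emm^{-y/(1-\theta)}\le1-y$ for $0\le y\le\theta$. Hence $(Q^+)^q\le P(H_G)\le Q(G)^q$, where $Q^+$ is defined with probabilities $p_v/(1-\theta)$ and the same $\zeta_e$.

Now regard $Q$ as a function of the probabilities, and write $Q=(1-p_v)Q_0+p_vQ_1$ according to whether $v\in S$. By \eqref{eq:dom} we have $0\le Q_0-Q_1\le Q_0\sum_{e\ni v}\zeta_e\prod_{u\in e\setminus v}p_u$. So, as long as no probability has grown by more than a factor $4/3$,
\[
 \Bigl|\frac{\partial\ln Q}{\partial\ln p_v}\Bigr|\le\frac1{1-p_v}\sum_{e\ni v}\zeta_e\prod_{u\in e}p_u\le3\deg(v)q^{-K}.
\]
Since $-\ln(1-\theta)\le4\theta/3$, integration gives $\ln Q(G)-\ln Q^+\le8\theta mq^{-K}$.
\end{proof}

\section{Inapproximability with the optimal exponent}

In this section we prove Theorem~\ref{thm:main}. The main step is the following statement, which contains Theorem~\ref{thm:sharp}(a).

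\begin{proposition}\label{prop:hard}
For every $\eps>0$ there are $c,C>0$ such that, if $q^K\ge C$, then for every $g$ it is \NP-hard to approximate $\ln P(H)$ within additive error $cmq^{1-K}$ on hypergraphs of reduced girth at least $g$ and maximum degree at most $(\alpha_K+\eps)q^{K-k}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c\le1$ from Proposition~\ref{prop:hard}, and let $\Delta'$ be the integer part of $\min\{\Delta,cq^{K-1}/(32K)\}$. As $k-1\ge K/5$, the instances $H$ of the proposition have maximum degree at most $\Delta'$ when $q^K$ is large.

Discard the isolated vertices of $H$. Then, for as long as possible, identify two vertices of degree at most $\Delta'/2$ such that all hyperedges at one are disjoint from all hyperedges at the other. Call the result $H'$. It is $K$-uniform, has $m$ hyperedges, and has maximum degree at most $\Delta'$. A step with degrees $d,d'$ increases the sum of the squared degrees by $2dd'$, and this sum never exceeds $\Delta'Km$. By Lemma~\ref{lem:glue} with $s=1$,
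\[
 |\ln P(H')-\ln P(H)|\le16\Delta'Kmq^{2-2K}\le\tfrac c2\,mq^{1-K}.
\]
Thus it is \NP-hard to approximate $\ln Z(H')$ within $\frac c2mq^{1-K}$.

In $H'$, the vertices of degree at most $\Delta'/2$ are pairwise within distance two, so there are at most $(K\Delta')^2$ of them. We may assume that $m$ is large, and then $H'$ has $n\le3Km/\Delta'$ vertices. Therefore
\[
 \frac c2\,mq^{1-K}\ge\frac{cn\Delta'}{6Kq^{K-1}}\ge\frac{c^2n}{384K}\min\Bigl\{\frac{\Delta}{q^{K-1}},\frac1K\Bigr\}.\qedhere
\]
\end{proof}

\subsection{The dominant phases}

We first locate the minimiser in \eqref{eq:alpha}. The derivative of the function there is $\emm^{1+r}$ times
\[
 \frac r{1-r}-3r-r^2-(1+r)\ln(1-r)=-r+\frac32r^2+\sum_{j\ge3}\Bigl(1+\frac1j+\frac1{j-1}\Bigr)r^j.
\]
This changes sign exactly once on $(0,1)$. Its values at $0.385$ and $0.39$ are $-0.0039\ldots$ and $0.0043\ldots$. So the minimiser $\rho$ is unique,
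\begin{equation}\label{eq:rho}
 0.385<\rho<0.39,
\end{equation}
and $\alpha$ is smaller than the value $\emm$ taken at $r=0$.

For positive parameters $a_1,a_2,b$ and $x,y\in[0,1]$, define
\[
 h(x):=x-x\ln x,\quad \xi(x):=\emm^{-bx/2},\quad f(x):=h(x)+\frac{a_2}b\xi(x)^2,\quad F(x,y):=f(x)+f(y)-a_1xy.
\]
The function $F$ will be the free energy of a gadget whose two sides have densities $x$ and $y$. Its maximisers are the dominant phases.

\begin{lemma}\label{lem:phases}
There are $a_1,a_2,b>0$, depending only on $\eps$ and the parity of $K$, such that $a_1+a_2<\alpha_K+\eps$, $b\le\alpha_Kq^{K-2k}$, and every maximiser of $F$ satisfies $x\ne y$.
\end{lemma}

\begin{proof}
We choose $z_1,z_2,Y>0$ with $z_1+Yz_2>1$, and set
\[
 z:=z_1+z_2,\qquad a_1:=z_1\emm^z,\qquad a_2:=z_2\emm^Y,\qquad b:=Y\emm^z.
\]
Let $\delta>0$ be small. For even $K$, take $z_1=1+\delta$, $z_2=\delta$ and $Y=1/2$. As $\delta\to0$ we have $(a_1,a_2,b)\to(\emm,0,\emm/2)$. For odd $K$, take
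\[
 Y=1+\rho,\qquad z=1+\rho+\ln(1-\rho),\qquad z_2=\frac{1+\delta-z}\rho,\qquad z_1=z-z_2.
\]
By \eqref{eq:rho} we have $0.89<z<0.9$ and $0<z_2<0.3$, whence $a_2<1.3$ and $b<4$. Also $z_1+Yz_2=1+\delta$. Since $\emm^z=(1-\rho)\emm^Y$,
\[
 a_1+a_2=\emm^Y\bigl((1-\rho)z+\rho z_2\bigr)=\emm^Y(1+\delta-\rho z)=\alpha+\delta\emm^Y.
\]
In both cases the required bounds hold for small $\delta$, and $a_2<\emm$.

Now $xf''(x)=-1+a_2bx\emm^{-bx}\le-1+a_2/\emm<0$, so $F(x,x)$ is strictly concave. At $x_0:=\emm^{-z}$ we have $f'(x_0)=z-z_2=a_1x_0$. Thus $(x_0,x_0)$ is a critical point of $F$ and maximises $F$ on the diagonal. However, the second derivative of $t\mapsto F(x_0+t,x_0-t)$ at $t=0$ is
\[
 2\bigl(f''(x_0)+a_1\bigr)=\frac2{x_0}(-1+Yz_2+z_1)>0.
\]
So $(x_0,x_0)$ does not maximise $F$.
\end{proof}

\subsection{The reduction}

Fix the parameters from Lemma~\ref{lem:phases}. Let $X$ be a cubic graph on $\nu$ vertices, and let $\Mono(X)$ be the least number of uncut edges in a bipartition of $X$. By Alimonti and Kann \cite{AK00}, there is $\delta_0\in(0,1)$ for which it is \NP-hard to approximate $\Mono(X)$ within $\delta_0\nu$. For $\gamma>0$, let $\Phi(X)$ be the maximum over $x_i,y_i\in[0,1]$ of
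\begin{equation}\label{eq:Phi}
 \sum_{i\in V(X)}F(x_i,y_i)-\frac\gamma2\sum_{ij\in E(X)}\Bigl[\bigl(\xi(x_i)-\xi(y_j)\bigr)^2+\bigl(\xi(y_i)-\xi(x_j)\bigr)^2\Bigr].
\end{equation}
The next lemma realises this optimisation problem by a blow-up. We prove it in Section~\ref{sec:gadget}.

\begin{lemma}\label{lem:gadget}
Fix $0<\gamma<2a_2/(3b)$. For $q^K$ large and every $g$, there are an integer $M$ and a polynomial-time algorithm that maps $X$ to a simple graph $G$ with sizes $s_v\in\{k,K-k\}$, girth at least $g$ and maximum degree at most $(\alpha_K+\eps)q^{K-k}$, such that $G$ has at most $6M\nu q^K$ edges and
\[
 \ln Q(G)=M\bigl(\Phi(X)-2(1+a_2/b)\nu+o(\nu)\bigr).
\]
The error term is uniform in $g$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Let $F^*:=\max F$ and $\tau(x,y):=\xi(x)-\xi(y)$. Choose a maximiser $(x^*,y^*)$ of $F$ with $\tau_0:=|\tau(x^*,y^*)|$ as small as possible. Lemma~\ref{lem:phases} gives $\tau_0>0$. Let $\tau_1:=\tau_0\sqrt{1-\delta_0/3}$. By compactness we can fix $\gamma\in(0,2a_2/(3b))$ so that $F\le F^*-3\gamma\tau_1^2$ wherever $|\tau|\le\tau_1$. We claim that
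\begin{equation}\label{eq:cut}
 \gamma\tau_1^2\Mono(X)\le\nu F^*-\Phi(X)\le\gamma\tau_0^2\Mono(X).
\end{equation}

For the upper bound, assign $(x^*,y^*)$ to one side of a maximum cut and $(y^*,x^*)$ to the other. In \eqref{eq:Phi}, a cut edge then costs $0$ and an uncut edge costs $\gamma\tau_0^2$. For the lower bound, take any assignment and split the vertices by the sign of $\tau(x_i,y_i)$. An edge $ij$ costs at least $\frac\gamma4(\tau(x_i,y_i)+\tau(x_j,y_j))^2$. So an uncut edge costs at least $\gamma\tau_1^2$, unless one of its ends has $|\tau|\le\tau_1$. The deficit in $F$ at such an end pays $\gamma\tau_1^2$ for each of its three edges. This proves \eqref{eq:cut}.

Since $\Mono(X)\le3\nu/2$, the number $(\nu F^*-\Phi(X))/(\gamma\tau_0^2)$ is within $\delta_0\nu/2$ of $\Mono(X)$. Take $G$ from Lemma~\ref{lem:gadget}. Its blow-up has the required degree and reduced girth, and $mq^{1-K}\le6qM\nu$. By Lemma~\ref{lem:onecolour} with $\theta=q^{1-k}=o(1)$, an estimate of $\ln P(H_G)$ within $cmq^{1-K}$ determines $\Phi(X)$ within $(6c+o(1))\nu$. For $c:=\gamma\tau_0^2\delta_0/24$ and $q^K$ large, it therefore determines $\Mono(X)$ within $\delta_0\nu$. Fixed rational approximations to the real constants suffice for this computation.
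\end{proof}

\section{Approximation below the threshold}

In this section we prove Theorem~\ref{thm:sharp}(b). We work with the following two-spin systems. Let $G=(V,E)$ be a simple graph with $p_v\in(0,\theta]$ and $\zeta_e\in[0,1]$. Put $J_{uv}:=\zeta_{uv}p_v$ for adjacent $u,v$, and $J_{uv}:=0$ otherwise, so that $p_uJ_{uv}=p_vJ_{vu}$. Let
\[
 d_u:=\sum_vJ_{uv},\qquad \Lambda:=\sum_{uv\in E}\zeta_{uv}p_up_v.
\]
We call the system \emph{admissible} if $G$ has a vertex cover $U$ with $d_u\le\alpha-\eps$ for all $u\in U$. No bound is imposed on $d_v$ for $v\notin U$. Starting from $x^{(-1)}:=0$, define
\begin{equation}\label{eq:rec}
 x_v^{(t+1)}:=\exp\Bigl(-\sum_uJ_{vu}x_u^{(t)}\Bigr),\qquad
 \Sigma^{(t)}:=\sum_{uv\in E}\zeta_{uv}p_up_v\,x_u^{(t)}x_v^{(t)}.
\end{equation}
Note that $x_u^{(t)}\ge\emm^{-3}$ for $u\in U$ and $t\ge0$. We need two lemmas, proved in Sections~\ref{sec:stability} and~\ref{sec:tree}.

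\begin{lemma}\label{lem:converge}
In an admissible system, $|\Sigma^{(R)}-\Sigma^{(R-1)}|=O_\eps(\Lambda/\sqrt R)$ for all $R\ge2$.
\end{lemma}

\begin{lemma}\label{lem:tree}
In an admissible system of girth at least $2R+3$, for each edge $e=uv$, the ratio $\mu_{G-e}(e\subseteq S)/(p_up_v)$ lies between $x_u^{(R-1)}x_v^{(R-1)}$ and $x_u^{(R)}x_v^{(R)}$, up to an additive error $O_R(\theta)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $\Delta\le(\alpha-\eps)q^{k+1}$ be the maximum degree of $H$. As the reduced girth exceeds $2$, two hyperedges share at most one class of twins. Replace each class of size at most $K/3$ by a private copy in each of its hyperedges. This reverses a sequence of gluings, so by Lemma~\ref{lem:glue} it changes $\ln P$ by at most $16Km\Delta q^{1+\lfloor K/3\rfloor-2K}$. This is $o(mq^{1-K})$, because $k-\lfloor K/3\rfloor\ge K/9$.

A hyperedge that contains no class of size greater than $K/3$ is now isolated, and contributes the factor $1-q^{1-K}$. The remaining hyperedges form a blow-up $H_G$, whose blocks are the classes of size greater than $K/3$. Apart from loops, $G$ is simple and has girth at least $g$. By Lemma~\ref{lem:onecolour} with $\theta:=q^{-\lfloor K/3\rfloor}=o(1)$, it suffices to compute $\ln Q(G)$ within $\frac c2mq^{-K}$.

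Let $w$ be the product of $1-\zeta_e$ over the loops at $v$. Deleting these loops and decreasing $p_v$ to $p_vw/(1-p_v+p_vw)$ divides $Q$ by the known factor $1-p_v+p_vw$. Do this at every vertex, and delete the vertices whose probability becomes zero. The blocks of size at most $k$ form a vertex cover, and each of them has $d_u\le\Delta q^{k-K}\le\alpha-\eps$. So the system is admissible, and $\Lambda\le mq^{-K}$.

For $\lambda\in(0,1]$, multiplying all $\zeta_e$ by $\lambda$ preserves admissibility. Mark the resulting quantities with a subscript $\lambda$, and take $g=2R+3$. By \eqref{eq:dom} and Lemmas~\ref{lem:converge} and~\ref{lem:tree},
\[
 -\frac{\mathrm d}{\mathrm d\lambda}\ln Q_\lambda
 =\sum_e\frac{\zeta_e\,\mu_{G-e,\lambda}(e\subseteq S)}{1-\lambda\zeta_e\,\mu_{G-e,\lambda}(e\subseteq S)}
 =\frac{\Sigma^{(R)}_\lambda}\lambda+O_\eps\Bigl(\frac\Lambda{\sqrt R}\Bigr)+O_R(\theta\Lambda).
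\]
Also $Q_\lambda\to1$ as $\lambda\to0$. Choosing first $R=R(\eps,c)$ and then $q^K$ large, we find that $-\int_0^1\lambda^{-1}\Sigma^{(R)}_\lambda\,\mathrm d\lambda$ is within $c\Lambda/4$ of $\ln Q$. The integrand is $O_{q,K,R}(\Lambda)$-Lipschitz, so a Riemann sum with a constant number of terms evaluates the integral within $c\Lambda/4$.
\end{proof}

\subsection{Stability of the fixpoints}\label{sec:stability}

The constant $\alpha$ enters through the following inequality, which is proved in Section~\ref{sec:weights}.

\begin{lemma}\label{lem:weights}
There is a function $r:[-0.09,\infty)\to(0,3]$ such that, with $\omega(z):=\emm^{-1-r(z)}$, for all $z,z'\ge-0.09$ we have
\[
 z\,r(z)+\alpha\,\omega(z)\le1\qquad\text{and}\qquad
 \bigl(r(z)+\omega(z)\emm^{z'}\bigr)\bigl(r(z')+\omega(z')\emm^{z}\bigr)\ge1.
\]
\end{lemma}

Consider an admissible system. For $z\in\mathbb R^U$, put $x_u:=\emm^{-z_u}$ for $u\in U$. For $v\notin U$, all of whose neighbours are in $U$, put $Y_v:=\sum_uJ_{vu}x_u$ and $x_v:=\emm^{-Y_v}$. Define
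\[
 \Psi_u(z):=\sum_{v\in V}J_{uv}x_v\quad(u\in U),\qquad \|z\|^2:=\sum_{u\in U}p_uz_u^2.
\]
We show that approximate fixpoints of $\Psi$ are close to each other.

\begin{lemma}\label{lem:stable}
For $z,z'\in[0,3]^U$ we have $\|z-z'\|=O_\eps\bigl(\|z-\Psi(z)\|+\|z'-\Psi(z')\|\bigr)$.
\end{lemma}

\begin{proof}
Let $\sigma:=\eps/250$ and $\mathcal B:=[-0.09,7]^U$. On $\mathcal B$ we have $0\le\Psi_u\le3$. At any point $\hat z\in\mathcal B$, with associated values $x_v$, the Jacobian $L$ of $\Psi$ is self-adjoint for the inner product with weights $p_ux_u$. Its quadratic form is
\begin{equation}\label{eq:form}
 \langle\phi,L\phi\rangle=-\sum_{u,v\in U}p_uJ_{uv}x_ux_v\phi_u\phi_v+\sum_{v\notin U}p_vx_v\Bigl(\sum_uJ_{vu}x_u\phi_u\Bigr)^2.
\end{equation}
As $x_vY_v\le1/\emm$, the absolute row sums of $L$ are at most $3$, and hence so is its operator norm.

Write $r_u:=r(\hat z_u)$ and $\omega_u:=\omega(\hat z_u)$. In the first sum of \eqref{eq:form}, Lemma~\ref{lem:weights} gives
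\[
 2|\phi_u\phi_v|\le(r_u+\omega_u/x_v)\phi_u^2+(r_v+\omega_v/x_u)\phi_v^2.
\]
In the second sum, the square is at most $Y_v\sum_uJ_{vu}x_u\phi_u^2$ by Cauchy--Schwarz. Moreover $x_vY_v\le r_ux_v+\omega_u$, because $Y-r\le\emm^{Y-r-1}$. Together these give
\[
 |\langle\phi,L\phi\rangle|\le\sum_{u\in U}p_ux_u\phi_u^2\,\bigl(r_u\Psi_u(\hat z)+\omega_ud_u\bigr).
\]
If $\Psi_u(\hat z)\le\hat z_u+\sigma$, then by Lemma~\ref{lem:weights} the last bracket is at most $1+3\sigma-\eps\emm^{-4}\le1-\sigma$. Hence the principal submatrix of $L$ on any set of such coordinates has norm at most $1-\sigma$.

Let $\mathcal R:=\|z-\Psi(z)\|+\|z'-\Psi(z')\|$. Let $D$ be the set of $u$ with $\Psi_u(z)>z_u+\sigma$ or $\Psi_u(z')>z'_u+\sigma$, so that $\sum_{u\in D}p_u\le\mathcal R^2/\sigma^2$. Let $\Pi$ be the projection onto the coordinates outside $D$. For $y\in[-\sigma,3]^U$, consider the equation
\begin{equation}\label{eq:fix}
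 \hat z=y+\Pi\Psi(\hat z),\qquad \hat z\in\mathcal B.
\end{equation}
The right-hand side maps $\mathcal B$ into its interior. At every solution, $\Pi L\Pi$ has norm at most $1-\sigma$, and so $\det(I-\Pi L)=\det(I-\Pi L\Pi)>0$. Thus every solution is nondegenerate with index $+1$. The indices sum to the Brouwer degree, which is $1$, so there is exactly one solution. (Such index arguments for belief propagation go back to \cite{WF09}.)

By the implicit function theorem the solution is differentiable in $y$. Its derivative $(I-\Pi L)^{-1}$ is block triangular and has norm $O(1/\sigma)$. The weights $x_u$, $u\in U$, lie in $[\emm^{-7},\emm]$, so the solution is $O(1/\sigma)$-Lipschitz in $y$ for the norm $\|\cdot\|$.

Finally, $z$ and $z'$ solve \eqref{eq:fix} for $y:=z-\Pi\Psi(z)$ and $y':=z'-\Pi\Psi(z')$. Both of these lie in $[-\sigma,3]^U$, and $\|y-y'\|\le\mathcal R+3\mathcal R/\sigma$.
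\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:converge}]
Let $z^{(t)}:=-\ln x^{(t)}$ for $t\ge0$. The recursion \eqref{eq:rec} reverses order, so
\begin{equation}\label{eq:nest}
 0=z_v^{(0)}\le z_v^{(2)}\le\dots\le z_v^{(3)}\le z_v^{(1)}=d_v.
\end{equation}
With norms taken over $U$, it follows that $\sum_{t\ge0}\|z^{(t+2)}-z^{(t)}\|^2\le\sum_{u\in U}p_ud_u^2\le6\Lambda$. Hence some $0\le t\le R-2$ satisfies
\[
 \|z^{(t+2)}-z^{(t)}\|^2+\|z^{(t+3)}-z^{(t+1)}\|^2\le12\Lambda/(R-1).
\]

The bipartite double cover of $G$ is admissible, with vertex cover $U\times\{0,1\}$. Place $z^{(t)}$ on $U\times\{0\}$ and $z^{(t+1)}$ on $U\times\{1\}$, and apply the map $\Psi$ of the cover. At $(u,0)$ the result is $z_u^{(t+2)}$. At $(u,1)$ it is
\[
 \sum_{v\in U}J_{uv}x_v^{(t)}+\sum_{v\notin U}J_{uv}x_v^{(t+2)},
\]
which lies between $z_u^{(t+1)}$ and $z_u^{(t+3)}$. So $\Psi$ moves our vector by $O(\sqrt{\Lambda/R})$. By symmetry, the same holds for the vector with the two layers exchanged. Lemma~\ref{lem:stable} now gives $\|z^{(t+1)}-z^{(t)}\|=O_\eps(\sqrt{\Lambda/R})$. By \eqref{eq:nest} and Cauchy--Schwarz,
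\begin{equation}\label{eq:l1}
 \sum_{u\in U}p_ud_u\,|x_u^{(j+1)}-x_u^{(j)}|=O_\eps(\Lambda/\sqrt R)\qquad\text{for all }j\ge R-2.
\end{equation}

We have $|\Sigma^{(R)}-\Sigma^{(R-1)}|\le\sum_{v\in V}p_vd_v|x_v^{(R)}-x_v^{(R-1)}|$, and \eqref{eq:l1} bounds the terms with $v\in U$. For $v\notin U$, both $z_v^{(R)}$ and $z_v^{(R-1)}$ are at least $\emm^{-3}d_v$. Since $d_v\exp(-\emm^{-3}d_v)\le\emm^2$,
\[
 p_vd_v\,|x_v^{(R)}-x_v^{(R-1)}|\le\emm^2\sum_{u\in U}p_uJ_{uv}\,|x_u^{(R-1)}-x_u^{(R-2)}|.
\]
Summing over $v$ and using \eqref{eq:l1} again completes the proof.
\end{proof}

\section{Remaining proofs}

\subsection{Proof of Lemma~\ref{lem:gadget}}\label{sec:gadget}

Let $M$ be large in terms of $q$, $K$ and $g$, and put
\[
 N:=Mq^k,\qquad \zeta:=q^{2k-K},\qquad \gamma_0:=\frac{a_2}b-\frac{3\gamma}2>0,\qquad \eta:=q^{-k/3}=o(1).
\]

\emph{The template.} We define a random graph $T$ with nine parts. The parts $U^+,U^-$ have $N$ vertices each, and these vertices have size $k$. The parts $B^+,B^-$ have $\lfloor\gamma_0Mq^{K-k}\rfloor$ vertices each, the parts $B_1,\dots,B_5$ have $\lfloor\gamma Mq^{K-k}\rfloor$ vertices each, and these vertices have size $K-k$. Edges appear independently, with probability
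\begin{itemize}
\item $a_1/(\zeta M)$ between $U^+$ and $U^-$;
\item $b/M$ between $U^+$ and $B^+$, and between $U^-$ and $B^-$;
\item $b/(2M)$ between $U^+\cup U^-$ and each $B_\ell$.
\end{itemize}
Edges of the first kind have $\zeta_e=\zeta$, and the others have $\zeta_e=1$. We claim that some outcome has the following two properties (where $0^0=1$).
\begin{itemize}
\item[(T1)] Let $S^+\subseteq U^+$ and $S^-\subseteq U^-$ have $xM$ and $yM$ elements, with $x,y\le1$. Then the average of $(1-\zeta)^{|N_T(v)\cap S^+|}$ over $v\in U^-$ is within $\eta$ of $\emm^{-a_1x}$. Moreover, the fractions of $B^+$, $B^-$ and $B_\ell$ with no neighbour in $S^+\cup S^-$ are within $\eta$ of $\xi(x)^2$, $\xi(y)^2$ and $\xi(x)\xi(y)$ respectively.
\item[(T2)] One can delete $o(Mq^K)$ edges to obtain a graph $T'$ of girth at least $g$ in which the number of neighbours of each vertex in each part is at most $1+\eta$ times its expectation in $T$.
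\end{itemize}

Each quantity in (T1) is an average of $\Omega(Mq^k)$ independent variables in $[0,1]$, and its mean is within $O(1/M)$ of the stated value. By Hoeffding's inequality it fails with probability $\exp(-\Omega(Mq^{k/3}))$. There are at most $(\emm q^k)^{2M}$ pairs $(S^+,S^-)$, so (T1) holds with probability at least $3/4$ when $q^K$ is large.

For (T2), the number $D$ of neighbours of a vertex in a part is either identically zero or binomial with mean $d=\Omega(q^k)$. In the latter case,
\[
 \Ex\bigl[D\,\mathbf 1_{D>(1+\eta)d}\bigr]\le(1+1/\eta)\,\Ex|D-d|\le(1+1/\eta)\sqrt d=o(d).
\]
Delete all $D$ edges whenever $D>(1+\eta)d$, and one edge from each cycle of length less than $g$. The expected number of edges of $T$ is $O(Mq^K)$, and the expected number of short cycles is bounded independently of $M$. By Markov's inequality, (T2) holds with probability at least $3/4$. Fix such $T$ and $T'$. They do not depend on $X$, so the reduction is deterministic.

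\emph{The graph.} Properly colour the edges of $X$ with $1,\dots,5$, greedily. For each vertex $i$ of $X$, take a copy $U_i^\pm,B_i^\pm$ of the subgraph of $T$ on $U^\pm,B^\pm$. For each ordered pair $(i,j)$ joined by an edge of colour $\ell$, take a copy of $B_\ell$ and attach it to $U_i^+$ and $U_j^-$ as in $T$. Call the resulting graph $G_0$, and let $G$ be the graph obtained in the same way from $T'$.

The natural map $G\to T'$ is injective on the neighbourhood of each vertex, so $G$ has girth at least $g$. A vertex of $U_i^\pm$ has degree at most
\[
 (1+\eta)\bigl(a_1+\gamma_0b+3\gamma b/2\bigr)q^{K-k}=(1+\eta)(a_1+a_2)q^{K-k},
\]
and every other vertex has degree at most $(1+\eta)bq^k$. By Lemma~\ref{lem:phases}, the degree bound holds for large $q^K$. Every edge meets some $U_i^\pm$, so there are at most $2\nu N\cdot3q^{K-k}=6M\nu q^K$ edges. By \eqref{eq:dom}, deleting one edge changes $\ln Q$ by at most $2q^{-K}$. Each edge of $T$ has at most $\nu$ copies in $G_0$, and so $\ln Q(G)=\ln Q(G_0)+o(M\nu)$.

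\emph{The partition function.} Split $Q(G_0)$ according to the numbers $|S\cap U_i^+|=x_iM$ and $|S\cap U_i^-|=y_iM$. There are $(N+1)^{2\nu}=\emm^{o(M\nu)}$ terms. Write $\bar x:=\min\{x,1\}$. The quantities in (T1) decrease as $S^\pm$ grow. Hence the upper bounds in (T1) hold for all sets, with $\bar x,\bar y$ in place of $x,y$.

First average over the copies of the $B$-parts. A vertex there contributes $1-q^{k-K}$ if it has a neighbour in $S$, and $1$ otherwise. So $B_i^+$, $B_i^-$ and the part for $(i,j)$ contribute factors whose logarithms are at most
\begin{equation}\label{eq:Bparts}
 M\gamma_0\bigl(\xi(\bar x_i)^2-1\bigr),\qquad M\gamma_0\bigl(\xi(\bar y_i)^2-1\bigr),\qquad M\gamma\bigl(\xi(\bar x_i)\xi(\bar y_j)-1\bigr),
\end{equation}
up to $o(M)$. If all $x_i,y_i\le1$, these are also lower bounds up to $o(M)$.

The rest of the term factorises over $i$. Let $\lambda:=1/(q^k-1)$. A given $j$-subset of $U^\pm$ has probability $\lambda^j\emm^{-M+o(M)}$. For $j=xM$,
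\[
 \ln\frac{(\lambda N)^j}{j!}\le Mh(\bar x)+o(M).
\]
For $x\le1$ this holds with equality by Stirling's formula, and for $x>1$ the left-hand side is at most $\lambda N$. Also, for $N$ numbers $w_v\in[0,1]$ with average $w$,
\[
 \frac{\max\{Nw-j,0\}^j}{j!}\le\sum_{|A|=j}\ \prod_{v\in A}w_v\le\frac{(Nw)^j}{j!}.
\]
Use this with $w_v=(1-\zeta)^{|N_T(v)\cap S^+|}$ to sum over $S^-$, and then with $w_v=1$ to count the sets $S^+$. By (T1), and since $w\le1$, the logarithm of the factor for $i$ is at most
\begin{equation}\label{eq:Uparts}
 M\bigl(h(\bar x_i)+h(\bar y_i)-a_1\bar x_i\bar y_i-2\bigr)+o(M).
\end{equation}
If $x_i,y_i\le1$ there is a matching lower bound, as then $j/N=o(1)$ and $w\ge\emm^{-a_1}-\eta$.

Add up \eqref{eq:Bparts} and \eqref{eq:Uparts}, using $\xi\xi'=\frac12\bigl(\xi^2+(\xi')^2-(\xi-\xi')^2\bigr)$ and $\gamma_0+3\gamma/2=a_2/b$. The sum is $M$ times the value of \eqref{eq:Phi} at $(\bar x_i,\bar y_i)_i$, minus $2M(1+a_2/b)\nu$, up to $o(M\nu)$. This gives the upper bound on $\ln Q(G_0)$. Rounding a maximiser of \eqref{eq:Phi} to multiples of $1/M$ gives the lower bound, by uniform continuity of $F$ and $\xi$.\qed

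\subsection{Proof of Lemma~\ref{lem:tree}}\label{sec:tree}

We may assume that $\theta$ is small in terms of $R$. In $G-e$, the vertices within distance $R$ of $u$ or $v$ induce two disjoint trees, rooted at $u$ and $v$. Condition on $S$ outside these trees, which makes the trees independent. For a vertex $w$ in either tree, let $p_w\pi_w$ be the probability that $w\in S$ in the conditioned system on the subtree of $w$. Then $\pi_w\in[0,1]$. If $w$ has depth less than $R$, then, with $w'$ ranging over its children,
\[
 \pi_w=\frac{A_w}{1-p_w+p_wA_w},\qquad\text{where } A_w:=\prod_{w'}(1-J_{ww'}\pi_{w'}).
\]
Hence $\pi_w=\exp(-\sum_{w'}J_{ww'}\pi_{w'})+O(\theta)$. Here we used $p_w,J_{ww'}\le\theta$ and the estimate
\begin{equation}\label{eq:relative}
 |\emm^{-(1+\delta)Y}-\emm^{-Y}|=O(|\delta|)\qquad\text{uniformly for }Y\ge0,\ |\delta|\le1/2.
\end{equation}

We show by induction on $t$ that, at depth $R-t$, the value $\pi_w$ lies between $x_w^{(t-1)}$ and $x_w^{(t)}$ up to $O_t(\theta)$. For $t=0$ this holds with no error. For the inductive step, compare with \eqref{eq:rec}. The one neighbour of $w$ in $G$ that is not a child changes the exponent by at most $\theta$. If $w\in U$, the errors at the children are multiplied by at most $d_w\le3$. If $w\notin U$, the children lie in $U$. Their bounds are then exact (at depth $R$) or at least $\emm^{-3}$. So their additive errors are relative errors of the same order, and \eqref{eq:relative} applies.

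Multiplying the bounds at $u$ and $v$ and averaging over the conditioning proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:weights}}\label{sec:weights}

For $r>0$ let $\chi(r):=(1-\alpha\emm^{-1-r})/r$. The numerator is concave, increasing and bounded, and it is positive at $0$ because $\alpha<\emm$. So $\chi$ decreases strictly from $\infty$ to $0$. Define $r(z):=\chi^{-1}(z)$ for $z>\chi(3)$, and $r(z):=3$ otherwise. The first inequality of the lemma is then immediate.

For the second, put $\beta:=1/\rho-\rho-1$. By \eqref{eq:rho}, $1<\beta<1.22$. We claim that
\begin{equation}\label{eq:onevar}
 \chi(r)\ge\psi(r):=\frac{\beta+1}{r+\beta}+\ln\frac{r+\beta}{r+\beta+1}\qquad\text{for }0<r\le3.
\end{equation}
Let $\Gamma(r):=r(\chi(r)-\psi(r))$. By \eqref{eq:alpha}, $\chi(r)\ge1+r+\ln(1-r)$ on $(0,1)$, with equality at $\rho$. Thus
\[
 \chi(\rho)=1+\rho+\ln(1-\rho),\qquad \chi'(\rho)=-\frac\rho{1-\rho}.
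\]
Substituting $\rho+\beta+1=1/\rho$ gives the same values for $\psi(\rho)$ and $\psi'(\rho)$. Hence $\Gamma(\rho)=\Gamma'(\rho)=0$. Also $\Gamma(3)>0$, because $\psi(3)$ increases with $\beta$ and so
\[
 \psi(3)<\frac{2.22}{4.22}-\ln\frac{5.22}{4.22}<0.314<\frac{1-\emm^{-3}}3<\chi(3).
\]
Next,
\[
 (r\psi(r))'=\frac{\beta(\beta+1)}{(r+\beta)^2}-\int_\beta^{\beta+1}\frac{u\,\mathrm du}{(r+u)^2}
 =\int_0^\infty t\emm^{-rt}\Bigl(\beta(\beta+1)\emm^{-\beta t}-\int_\beta^{\beta+1}u\emm^{-ut}\,\mathrm du\Bigr)\mathrm dt.
\]
The bracket is at least $(\beta^2-1)\emm^{-\beta t}>0$. Therefore $\emm^r\Gamma'(r)=\alpha/\emm-\emm^r(r\psi(r))'$ is concave. It vanishes at $\rho$, and it is positive somewhere in $(\rho,3)$ since $\Gamma(3)>\Gamma(\rho)$. Consequently $\Gamma$ decreases on $(0,\rho]$, while on $[\rho,3]$ it first increases and then possibly decreases. As $\Gamma(\rho)=0<\Gamma(3)$, this proves \eqref{eq:onevar}.

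Now write $r=r(z)$ and $r'=r(z')$. If $r=3$, the product in the lemma is at least
\[
 3\emm^{-0.09}(r'+\emm^{-1-r'})\ge3\emm^{-1.09}>1,
\]
and the case $r'=3$ is symmetric. Otherwise $z=\chi(r)$ and $z'=\chi(r')$. Apply the inequality $\emm^w\ge\kappa(1+w-\ln\kappa)$ with $w=z'-1-r$ and $\kappa=(r'+\beta)/(r'+\beta+1)$. By \eqref{eq:onevar},
\[
 r+\emm^{z'-1-r}\ge(1-\kappa)r+\kappa(z'-\ln\kappa)\ge\frac{r+\beta+1}{r'+\beta+1}.
\]
Multiplying by the same inequality with $z$ and $z'$ exchanged finishes the proof.\qed

\end{document}
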